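\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Gaif}{\mathsf{Gaif}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Preservation on sparse classes from two copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dawar and Eleftheriadis [MFCS 2024] proved that first-order logic has the homomorphism preservation property on hereditary quasi-wide classes that are closed under amalgamation over bottlenecks. We give a short proof of this theorem, consisting of two elementary Ehrenfeucht--Fra\"iss\'e games and the pigeonhole principle. It uses neither Gaifman's theorem nor an interpretation, treats all arities at once, and needs only the amalgam of two copies of a structure. We also give a short proof of their theorem that the property fails on planar graphs.
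\end{abstract}

\maketitle

\section{Introduction}

A preservation theorem explains a closure property of the models of a sentence by the syntactic form in which the sentence can be written. Over finite structures such theorems have had mixed fortunes. A sentence preserved by extensions need not be equivalent to an existential one~\cite{tait}, whereas a sentence preserved by homomorphisms is always equivalent to an existential-positive one, by a theorem of Rossman~\cite{rossman}. Neither fact is inherited by subclasses, and much work has gone into deciding what happens on classes of sparse structures~\cite{adk,adg,dawar,de}.

For homomorphisms, this work goes back to a lemma of Ajtai and Gurevich~\cite{ag}: a minimal model of a sentence preserved by homomorphisms cannot have many elements that are pairwise far apart, even after a few elements are set aside. A class is \emph{quasi-wide} if all its large members do have many such elements, once a bounded set of \emph{bottleneck} points is removed. Atserias, Dawar and Kolaitis~\cite{adk} and Dawar~\cite{dawar} combined conditions of this kind with the lemma to assert homomorphism preservation on sparse classes closed under substructures and disjoint unions. Dawar and Eleftheriadis~\cite{de} showed that these closure assumptions do not suffice. Their main theorem~\cite[Theorem~4.2]{de} repairs the statement: homomorphism preservation holds on a hereditary quasi-wide class, provided that any number of copies of a structure can be glued along its bottleneck set without leaving the class.

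Their proof, which is the simplest we know of, follows Ajtai and Gurevich. It encodes the bottleneck points by new predicates, translates the sentence accordingly, and puts the translation into Gaifman normal form~\cite{gaifman}. It then glues together as many copies as the widths of the resulting basic local sentences require, and compares two amalgams on each of these sentences by a case analysis on the witnesses. The details are given for graphs.

We show that all of this can be avoided by deleting \emph{two} points from \emph{two} copies. Take a model $M$, and two distant elements $u,v$ whose deletions leave structures that are indistinguishable up to the relevant quantifier rank. Glue two copies of $M$ along the bottleneck set, and delete $u$ and $v$ from the second copy. The result still contains $M$. The sentence does not notice if we delete $u$ from the first copy instead of the second, since $u$ is far from $v$. Nor does it notice if we then delete $u$ rather than $v$ from the second copy. Now $u$ is missing from both copies, and folding them together shows that $M-u$ is a model. This proves Theorem~\ref{thm:main} below, which is the theorem of~\cite{de} with closure required only for two copies.

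The outer steps of this argument, embedding a model in a union of copies and folding the copies together at the end, are those of~\cite{ag} and~\cite{de}. The two games in between use familiar ideas. The first is a very easy case of locality in the style of Hanf~\cite{hanf,fsv}, with the usual halving of distances. The second is the standard composition of strategies behind results of Feferman--Vaught type~\cite{fv}. Games have also been used by Ham~\cite{ham} for a relativised preservation theorem about constraint satisfaction problems. Our contribution is the choice of the structures to compare, which lets the symmetry of the two copies do the work of a locality theorem.

The other principal result of~\cite{de} is that homomorphism preservation fails on planar graphs, and on $K_5$-minor-free graphs. Its proof rests on an inductive classification of the homomorphic images of certain triangulations. We keep those triangulations, but replace the classification by a single separation argument.

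Section~\ref{sec:prelim} fixes terminology and recalls the one textbook result from logic that we need. The preservation theorem is proved in Section~\ref{sec:amalgam}. Section~\ref{sec:planar}, which can be read independently of it, deals with planar graphs.

\section{Preliminaries}\label{sec:prelim}

Structures are finite, over a fixed finite relational vocabulary $\tau$, and classes are closed under isomorphism. We write $M-X$ for the substructure of $M$ induced on $M\setminus X$, and $M-u$ for $M-\{u\}$. A class is \emph{hereditary} if it is closed under induced substructures. A sentence $\phi$ is \emph{preserved by homomorphisms over} $\C$ if $M\models\phi$ implies $N\models\phi$ whenever $M,N\in\C$ and there is a homomorphism $M\to N$. The class $\C$ has the \emph{homomorphism preservation property} if each such sentence is equivalent over $\C$ to an existential-positive sentence. We regard the empty disjunction as existential-positive.

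Two distinct elements are adjacent in the Gaifman graph $\Gaif(M)$ if some tuple in a relation of $M$ contains both. For $S\subseteq M$, let $\dist_S$ denote distance in the graph obtained from $\Gaif(M)$ by deleting the vertices in $S$. It may be infinite, and the distance between two sets is the least distance between their members. A set $A\subseteq M\setminus S$ is \emph{$r$-independent in $M\setminus S$} if $\dist_S(u,v)>r$ for all distinct $u,v\in A$. This is how distances are measured in the definition of quasi-wideness in~\cite{dawar}; see also Remark~\ref{rem:ternary}.

In each round of the Ehrenfeucht--Fra\"iss\'e game on two structures, possibly with constants, Spoiler picks an element of one structure and Duplicator answers in the other. Duplicator wins if the pairs played, together with the pairs of corresponding constants, form a partial isomorphism. We write $M\equiv_q N$ if she has a winning strategy in the game with $q$ rounds. The following can be found in~\cite[Chapter~2]{ef}.

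\begin{theorem}[Ehrenfeucht--Fra\"iss\'e]\label{thm:ef}
Over a finite vocabulary of relation and constant symbols, $M\equiv_q N$ holds exactly when $M$ and $N$ satisfy the same sentences of quantifier rank at most $q$. The equivalence relation $\equiv_q$ has finitely many classes.
\end{theorem}

As usual in this area~\cite{adk,de}, preservation is reduced to bounding the size of minimal models.

\begin{lemma}\label{lem:minimal}
Let $\phi$ be preserved by homomorphisms over a hereditary class $\C$. Suppose that, for some $n$, every model of $\phi$ in $\C$ of size at least $n$ has a proper induced substructure satisfying $\phi$. Then $\phi$ is equivalent over $\C$ to an existential-positive sentence.
\end{lemma}

\begin{proof}
The canonical query of a structure $N$ is an existential-positive sentence that holds exactly in the structures admitting a homomorphism from $N$. Let $\psi$ be the disjunction of the canonical queries of the models of $\phi$ in $\C$ of size less than $n$, of which there are finitely many up to isomorphism. Over $\C$, preservation shows that $\psi$ implies $\phi$. Conversely, repeated use of the hypothesis shows that every model of $\phi$ in $\C$ contains one of these small models, and so satisfies $\psi$.
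\end{proof}

\section{Preservation under amalgamation of two copies}\label{sec:amalgam}

By Lemma~\ref{lem:minimal}, our task is to delete an element from a large model while keeping it a model. All the structures used for this are induced substructures of a single amalgam.

\begin{definition}
Let $M$ be a structure and $S\subseteq M$. The \emph{free amalgam} $D=M\oplus_S M$ has elements $c$ and $c'$ for each $c\in M$, where $c=c'$ exactly when $c\in S$. Each relation $R^D$ consists of the tuples $(c_1,\dots,c_n)$ and $(c_1',\dots,c_n')$ with $(c_1,\dots,c_n)\in R^M$. The unprimed elements form the \emph{first copy} of $M$ and the primed elements form the \emph{second copy}, so $S$ lies in both. The \emph{fold} $\pi\colon D\to M$ is the homomorphism sending $c$ and $c'$ to $c$. The \emph{swap} $\sigma$ is the automorphism of $D$ exchanging each $c$ with $c'$; it fixes $S$ pointwise.
\end{definition}

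Fix $M$, $S$ and $D$ for the next two lemmas, along with $q\in\N$ and elements $u,v\in M\setminus S$. The first lemma says that one cannot tell whether two distant points were deleted from the same copy or from different copies. Duplicator simply swaps the copies near $u$ and leaves them alone near $v$.

\begin{lemma}\label{lem:switch}
If $\dist_S(u,v)>2^q$, then $D-\{u',v'\}\equiv_q D-\{u,v'\}$.
\end{lemma}

\begin{proof}
Duplicator maintains sets $U,V\subseteq M\setminus S$, which start as $\{u\}$ and $\{v\}$, never shrink, and satisfy
\[
\dist_S(U,V)>2^i\quad\text{when $i$ rounds remain.}
\]
They determine a map $h$ on $\pi^{-1}(U\cup V\cup S)$, equal to $\sigma$ on $\pi^{-1}(U)$ and to the identity elsewhere. This map is its own inverse and exchanges $\{u',v'\}$ with $\{u,v'\}$. Hence it sends elements of either structure in the game to elements of the other.

Suppose that $i\geq1$ rounds remain and Spoiler picks $w$. If $c=\pi(w)$ is not yet in $U\cup V\cup S$, then by the triangle inequality it is at distance more than $2^{i-1}$ from $V$ or from $U$. Duplicator adds $c$ to $U$ in the former case, and to $V$ otherwise. This keeps the invariant and extends $h$. Whether or not a set was enlarged, she answers with $h(w)$.

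At the end, every pair played belongs to $h$, and $\dist_S(U,V)>1$. Consider a tuple in a relation of $D$ whose entries lie in the domain of $h$. Its image under $\pi$ is in a relation of $M$, so this image misses $U$ or misses $V$. Accordingly, $h$ acts on the tuple as the identity or as $\sigma$, and sends it to a tuple in the same relation. Being its own inverse, $h$ is therefore a partial isomorphism, and Duplicator wins.
\end{proof}

The second lemma replaces one copy by an equivalent structure. Let $\bar s$ be an enumeration of $S$, regarded as a tuple of constants.

\begin{lemma}\label{lem:replace}
If $(M-v,\bar s)\equiv_q(M-u,\bar s)$, then $D-\{u,v'\}\equiv_q D-\{u,u'\}$.
\end{lemma}

\begin{proof}
In both structures the first copy is $M-u$, while the second copies are isomorphic to $M-v$ and $M-u$. Duplicator answers a move in the first copy, including $S$, with the same element. She answers all other moves by her winning strategy on the second copies. As $S$ is named by constants, these answers also lie outside $S$. The pairs played, together with the identity on $S$, thus form an injective map that respects the two copies and is a partial isomorphism on each. Every tuple in a relation lies within one copy, so she wins.
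\end{proof}

We can now prove the theorem. The statement in~\cite[Theorem~4.2]{de} asks in (3) that the free amalgam of $n$ copies of $M$ over $S$ belong to $\C$ for every $n$, and is otherwise the same.

\begin{theorem}\label{thm:main}
Let $\C$ be a hereditary class. Suppose that for every $r\in\N$ there are $k_r\in\N$ and $f_r\colon\N\to\N$ with the following property: for all $m\in\N$, each $M\in\C$ with $|M|\geq f_r(m)$ has disjoint subsets $A$ and $S$ such that
\begin{enumerate}
\item $|A|\geq m$ and $|S|\leq k_r$;
\item $A$ is $r$-independent in $M\setminus S$;
\item $M\oplus_S M\in\C$.
\end{enumerate}
Then $\C$ has the homomorphism preservation property.
\end{theorem}

\begin{proof}
Let $\phi$ be a sentence of quantifier rank $q$ that is preserved by homomorphisms over $\C$. Put $r=2^q$, and let $t$ be the total number of $\equiv_q$-classes of $\tau$-structures with $0,1,\dots,k_r$ constants. This is finite by Theorem~\ref{thm:ef}.

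Let $M\in\C$ be a model of $\phi$ with $|M|\geq f_r(t+1)$. Take $A$ and $S$ as in the hypothesis with $m=t+1$, let $\bar s$ enumerate $S$, and put $D=M\oplus_S M$. Since $|A|>t$, there are distinct $u,v\in A$ with $(M-v,\bar s)\equiv_q(M-u,\bar s)$. By (2), $\dist_S(u,v)>2^q$. Lemmas~\ref{lem:switch} and~\ref{lem:replace} now give
\begin{equation}\label{eq:chain}
M\;\longrightarrow\; D-\{u',v'\}\;\equiv_q\; D-\{u,v'\}\;\equiv_q\; D-\{u,u'\}\;\longrightarrow\; M-u,
\end{equation}
where the first arrow is the inclusion of the first copy and the last is the fold. All five structures are induced substructures of $D\in\C$, and so belong to $\C$. The truth of $\phi$ therefore passes along~\eqref{eq:chain} from left to right. Thus $M-u\models\phi$, and Lemma~\ref{lem:minimal} applies with $n=f_r(t+1)$.
\end{proof}

\begin{remark}
The proof extends to a formula with $\ell$ free variables, satisfied in $M$ by a tuple $\bar a$. Take $r=2^{q+1}$ and $m=t+1+\ell$. Each entry of $\bar a$ outside $S$ is within distance $2^q$ of at most one element of $A$, and we discard those elements before choosing $u$ and $v$. In Lemma~\ref{lem:switch}, put the entries of $\bar a$ outside $S$ into $V$ at the start. Every step of~\eqref{eq:chain} then fixes $\bar a$, placed in the first copy. Lemma~\ref{lem:minimal} goes through with canonical queries of structures with a distinguished tuple.
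\end{remark}

\section{A short counterexample on planar graphs}\label{sec:planar}

Planar graphs form a hereditary quasi-wide class~\cite{adk}, so the counterexample of~\cite[Section~5]{de} shows that condition (3) cannot be dropped. We take from that paper the graphs $D_n$ below, the separate treatment of $K_4$, and the use of $K_5$-minors to control walks of length three between two vertices. The new ingredient is a configuration that is obviously preserved by homomorphisms and turns out to be first-order definable. It makes a description of the homomorphic images of $D_n$ unnecessary.

Graphs are simple and undirected. We write $\sim$ for adjacency and $N(x)$ for the set of neighbours of $x$.

\begin{definition}
A \emph{belt} in a graph is a quadruple $(x,A,B,y)$, consisting of vertices $x,y$ and non-empty sets $A\subseteq N(x)$ and $B\subseteq N(y)$, such that:
\begin{itemize}
\item for each $a\in A$ there is a closed walk $x,a^-,b^-,b^+,a^+,x$ inside $N(a)$ with $a^\pm\in A$ and $b^\pm\in B$;
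\item for each $b\in B$ there is a closed walk $y,b^-,a^-,a^+,b^+,y$ inside $N(b)$ with $a^\pm\in A$ and $b^\pm\in B$.
\end{itemize}
\end{definition}

The definition asks only for edges, and never for vertices to be distinct. Consequently, the image of a belt under a homomorphism is a belt. It is also symmetric in $(x,A)$ and $(y,B)$. For any vertices $x,y$, put
\[
A_{xy}=\{a: x\sim a\sim b\sim y\text{ for some }b\},\qquad
B_{xy}=\{b: x\sim a\sim b\sim y\text{ for some }a\}.
\]

\begin{lemma}\label{lem:belt}
Let $(x,A,B,y)$ be a belt in a graph $G$ with no $K_4$ subgraph. Then $G[A]$ contains a cycle. If moreover $G$ has no $K_5$-minor, then $A=A_{xy}$ and $B=B_{xy}$.
\end{lemma}

\begin{proof}
Take $a\in A$ and its closed walk. No vertex is adjacent to the whole triangle $a,b^-,b^+$, so $a^-\neq a^+$ and $a\not\sim y$. Hence $G[A]$ has minimum degree at least two and contains a cycle $Z$, and $y$ has no neighbour in $A$. The latter fact gives $A\cap B=\emptyset$, $x\neq y$ and $y\notin A$. By symmetry $x\notin B$, and $x\notin A$ since there are no loops.

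Now assume that $G$ has no $K_5$-minor. We claim that every path from $x$ to $y$ meets $Z$. Suppose that a path $P$ does not, and let $T=(V(P)\setminus\{x\})\cup B$. This set is connected, as $B\subseteq N(y)$, and it is disjoint from $Z$ and from $\{x\}$. It contains a neighbour of $x$, and a neighbour of every vertex of $Z$. Cut $Z$ into three disjoint non-empty paths. Together with $\{x\}$ and $T$, they are the branch sets of a $K_5$-minor, which proves the claim.

Any walk $x\sim a\sim b\sim y$ therefore meets $Z\subseteq A$. Neither $x$ nor $y$ lies in $A$, and neither does the neighbour $b$ of $y$. So $a\in A$, which shows that $A_{xy}\subseteq A$. The reverse inclusion holds because every vertex of $A$ has a neighbour in $B$. By symmetry, $B=B_{xy}$.
\end{proof}

For $n\geq6$, let $D_n$ have vertices $v_1,v_2$ and $a_i,b_i$ for $i\in\mathbb{Z}/n\mathbb{Z}$, and edges
\[
v_1a_i,\quad v_2b_i,\quad a_ia_{i+1},\quad b_ib_{i+1},\quad a_ib_i,\quad a_{i+1}b_i.
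\]
This is an antiprism with a pyramid placed on each of its two $n$-gonal faces, so it is planar.

\begin{lemma}\label{lem:dn}
The graph $D_n$ has a belt and no $K_4$ subgraph. Every subgraph of $D_n$ with a belt has at least $n$ vertices.
\end{lemma}

\begin{proof}
The neighbourhoods of $v_1$ and $v_2$ induce $n$-cycles. Those of $a_i$ and $b_i$ induce the $5$-cycles
\[
v_1,a_{i-1},b_{i-1},b_i,a_{i+1}\qquad\text{and}\qquad v_2,b_{i-1},a_i,a_{i+1},b_{i+1}.
\]
Hence there is no $K_4$, and $(v_1,N(v_1),N(v_2),v_2)$ is a belt.

Let $(x,A,B,y)$ be a belt in a subgraph of $D_n$, and thus in $D_n$ itself. An $n$-cycle with $n\geq6$ has no closed walk of length five, so $v_1,v_2\notin A$. By Lemma~\ref{lem:belt} there is a cycle in $A\subseteq N(x)$. Since $N(x)$ induces a cycle, this forces $A=N(x)$. Every $a_i$ and $b_i$ is adjacent to $v_1$ or $v_2$, so $x\in\{v_1,v_2\}$ and $|A|=n$.
\end{proof}

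\begin{theorem}\label{thm:planar}
Let $\C$ be a hereditary class of $K_5$-minor-free graphs that contains $D_n$ for infinitely many $n$. Then $\C$ lacks the homomorphism preservation property. This applies in particular to the class of planar graphs and to the class of all $K_5$-minor-free graphs.
\end{theorem}

\begin{proof}
The sets $A_{xy}$ and $B_{xy}$ are first-order definable from $x$ and $y$. So there is a sentence $\phi$ saying that the graph contains $K_4$, or that $(x,A_{xy},B_{xy},y)$ is a belt for some $x$ and $y$. By Lemma~\ref{lem:belt}, a graph in $\C$ satisfies $\phi$ exactly when it contains $K_4$ or has a belt. Thus $\phi$ is preserved by homomorphisms over $\C$.

Suppose that $\phi$ is equivalent over $\C$ to an existential-positive sentence $\psi$, in prenex form with $\ell$ quantifiers. Choose $D_n\in\C$ with $n>\ell$. It satisfies $\psi$, and so does the subgraph induced by a tuple of witnesses. This subgraph lies in $\C$ and contains no $K_4$, so it has a belt. But it has at most $\ell$ vertices, contradicting Lemma~\ref{lem:dn}.
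\end{proof}

Deleting $v_1,v_2,a_1,b_1$ from $D_n$ leaves the square of a path, so $D_n$ has treewidth at most $6$. The theorem therefore also applies to planar graphs of treewidth at most $6$, a class closed under subgraphs and disjoint unions. A counterexample with these closure properties and treewidth $3$ is given in~\cite[Section~3]{de}. We do not treat the variant for topological minors that is mentioned at the end of~\cite[Section~5]{de}.

\begin{remark}\label{rem:ternary}
For arity at most two, deleting $S$ from $\Gaif(M)$ gives the Gaifman graph of $M-S$. For higher arities the two graphs differ, and Theorem~\ref{thm:main} would be false with the latter. Indeed, for a planar graph $G$, let $G^*$ consist of the vertices of $G$, a new element $s$, and the ternary relation $R=\{(s,a,b):a\sim b\}$. These structures form a hereditary class that is closed under amalgamating copies over $\{s\}$, and $G^*-s$ has no tuples at all. Yet the proof of Theorem~\ref{thm:planar} applies to this class, once $a\sim b$ is replaced in $\phi$ by $\exists z\,R(z,a,b)$.
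\end{remark}

\section{Conclusion}

The preservation theorem of Dawar and Eleftheriadis comes down to the chain~\eqref{eq:chain}, which shows where each assumption is used. Quasi-wideness supplies the two points to be deleted, and the closure conditions keep the five structures in the class. The fold is the only step that needs preservation by homomorphisms rather than by extensions. Whether extension preservation holds under the hypotheses of their theorem is left open in~\cite{de}, and an approach along the present lines would have to find a substitute for this step.

\end{document}
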